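\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{gconj}{Wilson's Conjecture}
\newtheorem*{lconj}{Wilson's Conjecture for Lie Algebras}
\newtheorem*{mainthm}{Theorem 3.1}
\newtheorem*{groupthm}{Theorem 2.4}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$\omega$-categorical Engel Lie rings]{Locally nilpotent $\omega$-categorical Lie rings are nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $\omega$-categorical Engel Lie ring is nilpotent. This settles the Lie algebra version of a conjecture of John S. Wilson, in every characteristic and for every Engel degree. One step of the proof also applies to groups, and shows that an $\omega$-categorical group has nilpotent Fitting subgroup and soluble radical of finite derived length.
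\end{abstract}

\section*{Introduction}

A countable structure is \emph{$\omega$-categorical} if it is the only countable model of its theory, up to isomorphism. Equivalently, its automorphism group has finitely many orbits on $n$-tuples for each $n$. Wilson \cite{W} and Andrew Apps \cite{apps} showed that a characteristically simple $\omega$-categorical group is elementary abelian, or a Boolean power of a finite simple group (possibly a filtered one), or a perfect $p$-group. No group of the last kind is known, and the following conjecture from \cite{W} would exclude them.

\begin{gconj}
Every locally nilpotent $\omega$-categorical group is nilpotent.
\end{gconj}

A Lie ring is \emph{$n$-Engel} if it satisfies the identity $[x,y,\ldots,y]=0$, with $y$ repeated $n$ times. An $\omega$-categorical Lie ring is locally nilpotent exactly when it is $n$-Engel for some $n$. Christian d'Elb\'ee \cite{de1,de2} took up the corresponding problem for Lie algebras.

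\begin{lconj}
For every $n$ and every prime $p$, an $\omega$-categorical $n$-Engel Lie algebra over $\mathbb F_p$ is nilpotent.
\end{lconj}

The Engel identity alone is not enough. There are non-nilpotent examples with $n=p+1$ \cite{cohn} and, for $p\geqslant 5$, with $n=p-2$ \cite{raz}. To our knowledge, the earlier positive results on these questions are the following.
\begin{enumerate}
\item Associative rings: $\omega$-categorical nil rings are nilpotent (Gregory Cherlin \cite{ch1,ch2}).
\item Groups: the conjecture holds for soluble groups \cite{W} and for groups without the strict order property (Dugald Macpherson \cite{mac}).
\item Lie algebras with $p$ very large compared with $n$: these are nilpotent without any model theoretic assumption (Efim Zelmanov \cite{zel}).
\item Lie algebras in small characteristic: the cases $(n,p)=(3,5)$ and $(4,3)$ hold (d'Elb\'ee \cite{de1,de2}).
\end{enumerate}

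We prove the conjecture for Lie algebras in full, in the form of an Engel theorem for modules. An action is called \emph{nil} if each vector is killed by some power of each operator.

\begin{mainthm}
Let $L$ be a Lie ring and $A$ be an $L$-module such that the two-sorted structure $(L,A)$ is $\omega$-categorical. If the action is nil, then it is nilpotent. In particular, every $\omega$-categorical Lie ring which is locally nilpotent, or $n$-Engel for some $n$, is nilpotent.
\end{mainthm}

Cherlin's theorem is the special case of an associative ring acting on itself by right multiplication.

Our method bears some resemblance to P\i nar U\u{g}urlu's analysis of pseudofinite groups of finite centralizer dimension \cite[Lemma 3.12]{U}, which builds on work of Ulrich Felgner and Wilson. To show that the socles of certain finite groups are simple, she makes two moves. Each simple factor is enclosed in a double centralizer, which depends on boundedly many parameters and so is subject to uniform first order constraints. Then the number of factors is bounded, because many commuting factors would produce a long chain of centralizers.

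Our proof has two loosely analogous moves, with the finiteness of the number of types in place of finite centralizer dimension. A finite subring of $L$, however large, is enclosed in the centralizer of a single vector. Together with an induction on the degree of an identity, this shows that in a minimal counterexample each operator generates a nilpotent ideal. Then $2k$ such ideals with non-zero product yield a chain of $k$ definable sets over only two parameters, which is impossible for large $k$. The idea of packing many independent elements into a few sums, in order to obtain too many types, goes back to Cherlin \cite{ch1,ch2} and is also used in \cite{de1,de2}.

The second move works equally well for groups.

\begin{groupthm}
Let $G$ be an $\omega$-categorical group. Then the Fitting subgroup of $G$ is nilpotent and contains every abelian subnormal subgroup, and the soluble radical of $G$ is soluble.
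\end{groupthm}

Results of this kind are known under chain conditions on centralizers and in simple theories \cite{dw,pw,hk}. We assume nothing beyond $\omega$-categoricity. Note that we do not settle Wilson's Conjecture for groups. We reduce it to groups with no non-trivial abelian subnormal subgroup, and we prove it whenever the nilpotency class of $m$-generator subgroups grows more slowly than $2^{m-1}$. This includes the groups of exponent $7$.

The first section collects the facts about $\omega$-categoricity that we need and sets up a notation covering both groups and Lie rings. The second section treats actions in which each operator generates a nilpotent ideal, and contains the results on groups. The third section is devoted to Theorem~\ref{main}.

\section{Preliminaries}

All structures are countable and have finitely many sorts, and finite structures are counted as $\omega$-categorical. Our results pass to uncountable models of $\omega$-categorical theories by taking countable elementary substructures. Definable sets may have parameters.

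\subsection{$\omega$-categorical structures}

We need only the Ryll-Nardzewski theorem and its standard consequences.

\begin{fact}[{\cite[Section 7.3]{hodges}}]\label{rn}
Let $M$ be $\omega$-categorical and $\bar c$ be a finite tuple from $M$.
\begin{enumerate}
\item[(a)] The group $\aut(M/\bar c)$ has finitely many orbits on each finite product of sorts. A subset of such a product is definable over $\bar c$ if and only if it is invariant under $\aut(M/\bar c)$.
\item[(b)] Every structure interpretable in $M$ over $\bar c$ is $\omega$-categorical.
\item[(c)] For each $m$, the $m$-generator substructures of $M$ are finite of bounded size.
\end{enumerate}
\end{fact}

\begin{remark}\label{uniform}
Part (a) will be used in two ways. A chain of subsets of a sort, all invariant under $\aut(M/\bar c)$, has finitely many distinct terms. An integer-valued function on tuples of fixed length which is invariant under $\aut(M/\bar c)$ is bounded.

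In particular, if $S$ is a definable group or Lie ring, then its derived series $S\geqslant S'\geqslant S^{(2)}\geqslant\cdots$ consists of definable terms and becomes constant. Its last term $S^{(\infty)}$ is perfect, and we call it the \emph{perfect core} of $S$.
\end{remark}

\subsection{Actions on abelian groups}

Endomorphisms are written on the right.

\begin{definition}\label{action}
An \emph{action} $(\Gamma,A)$ consists of an abelian group $A$ and one of the following.
\begin{enumerate}
\item[(i)] A Lie ring $\Gamma$ for which $A$ is a module, so that $a[x,y]=axy-ayx$. We let $\wh x\in\End(A)$ be the map $a\mapsto ax$.
\item[(ii)] A group $\Gamma$ acting on $A$ by automorphisms. We let $\wh x\in\End(A)$ be the map $a\mapsto a^x-a$.
\end{enumerate}
Let $U$ be the subring of $\End(A)$ generated by $1$ and all the $\wh x$, and let $(x)$ be the two-sided ideal of $U$ generated by $\wh x$. The action is \emph{nil} if for all $a\in A$ and $x\in\Gamma$ there is $n$ with $a\wh x^{\,n}=0$. It is \emph{nilpotent} if there is $n$ such that every product $\wh x_1\cdots\wh x_n$ is zero. It is \emph{$\omega$-categorical} if the two-sorted structure $(\Gamma,A)$ is.
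\end{definition}

By Remark~\ref{uniform}, a nil $\omega$-categorical action satisfies $\wh x^{\,n}=0$ for one $n$ and all $x$. An action which is nilpotent on each factor of a finite series of submodules is nilpotent.

When the two cases are treated together, $xy$ and $x^{-1}$ stand for $x+y$ and $-x$ in case (i). Then $\wh{xy}=\wh x+\wh y+\delta\,\wh x\,\wh y$, where $\delta=0$ in case (i) and $\delta=1$ in case (ii). It follows that
\begin{equation}\label{cong}
\wh{xy}\equiv\wh{yx}\equiv\wh y \mod (x),
\qquad
\wh{x^{-1}}\equiv-\wh x \mod (x)^2 .
\end{equation}

\begin{fact}[{Engel's theorem, \cite[Chapter II]{jac}}]\label{engel}
A Lie algebra of nilpotent endomorphisms of a non-zero finite dimensional vector space, over any field, kills a non-zero vector.
\end{fact}

\begin{lemma}\label{fixed}
Let $(L,B)$ be a nil $\omega$-categorical action of a Lie ring, with $B\neq0$. Then every finitely generated subring $F$ of $L$ kills a non-zero element of $B$.
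\end{lemma}

\begin{proof}
By Fact~\ref{rn}(c), a non-zero element of $B$ generates a finite $F$-submodule $V$. For a prime $p$ dividing $|V|$, the elements of $V$ killed by $p$ form a non-zero $F$-invariant vector space over $\mathbb F_p$. Apply Fact~\ref{engel} to it.
\end{proof}

\section{Operators Generating Nilpotent Ideals}

In this section we show that an $\omega$-categorical action is nilpotent as soon as each ideal $(x)$ is nilpotent. We then draw the consequences for groups. We begin with a symmetry of the products in which two operators occur as often as possible.

\begin{lemma}\label{swap}
Let $(\Gamma,A)$ be an action and $c\geqslant1$ be such that $(x)^{c+1}=0$ for all $x\in\Gamma$. Let $W(x,y)$ be a product in which $c$ specified factors are $\wh x$, another $c$ specified factors are $\wh y$, and the remaining factors are fixed elements of $U$. Then
\[ W(x,y)=(-1)^c\,W(y,x)\qquad\text{for all } x,y\in\Gamma . \]
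\end{lemma}

\begin{proof}
The product already has $c$ factors in $(x)$, so it becomes zero if one of the factors $\wh y$ is replaced by an element of $(x)$. Hence $W(x,y)$ depends on $\wh y$ only modulo $(x)$. Similarly, it depends on $\wh x$ only modulo $(y)$. By (\ref{cong}) and the equality $x=y^{-1}(yx)$, we obtain
\[ W(x,y)=W(x,yx)=W(y^{-1},yx)=W(y^{-1},x). \]
Finally, $\wh{y^{-1}}\equiv-\wh y$ modulo $(y)^2$ and $(y)^{c+1}=0$. Therefore $W(y^{-1},x)=(-1)^cW(y,x)$.
\end{proof}

\begin{prop}\label{chain}
Let $(\Gamma,A)$ be an $\omega$-categorical action. If the ideal $(x)$ is nilpotent for every $x\in\Gamma$, then the action is nilpotent.
\end{prop}

\begin{proof}
Assume that the action is not nilpotent, and put $J_c=\sum_{x\in\Gamma}(x)^c$ for $c\geqslant1$. The ideal $J_1$ is not nilpotent. By Remark~\ref{uniform}, the nilpotency index of $(x)$ is bounded, so $J_c=0$ for large $c$. Choose $c$ such that $J_{c+1}$ is nilpotent and $J_c$ is not.

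The submodules $AJ_{c+1}^{\,i}$ are invariant under automorphisms, hence definable, and they form a finite series in $A$. On one of its factors, $J_c$ does not act nilpotently. Replacing $A$ by this factor, we may assume that
\[ (x)^{c+1}=0\ \text{ for all } x\in\Gamma, \qquad J_c \text{ is not nilpotent.} \]

Let $k\geqslant2$. We will find $k$ different orbits of $\aut(\Gamma,A)$ on $A\times A\times\Gamma$. As $k$ is arbitrary, this will contradict Fact~\ref{rn}(a).

Since $J_c^{2k}\neq0$, there are $x_1,\ldots,x_k,y_1,\ldots,y_k\in\Gamma$ with
\[ (y_1)^c\,(x_1)^c\cdots(x_k)^c\,(y_2)^c\cdots(y_k)^c\neq0 . \]
By distributivity, there are $v\in A$ and a single product such that
\begin{equation}\label{nonzero}
v\cdot Y(y_1)\cdot X(x_1,\ldots,x_k)\,\wh x_k\cdot Z(y_2,\ldots,y_k)\neq0 .
\end{equation}
Here $Y$, $X$ and $Z$ are products of fixed elements of $U$ and of the operators attached to their arguments. Each argument fills $c$ specified places, except for the last argument of $X$, which fills $c-1$ places.

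Put $\varepsilon=(-1)^c$ and define the following elements of $U$.
\begin{itemize}
\item $\alpha_k=X(x_1,\ldots,x_k)$ and $\xi=\alpha_k\wh x_k$. For $i<k$, let $\alpha_i$ be $\varepsilon$ times the value of $X$ at the tuple in which $x_i$ and $x_k$ are interchanged.
\item $\eta_j=Y(y_j)$ for $1\leqslant j\leqslant k$.
\item $\sigma_1=Z(y_2,\ldots,y_k)$. For $j>1$, let $\sigma_j$ be $\varepsilon$ times the value of $Z$ at the tuple in which $y_j$ is replaced by $y_1$.
\end{itemize}

\medskip
\noindent{\bf Claim 1.} For $1\leqslant i,j\leqslant k$ and every $w\in U$, we have
\[
\alpha_i\wh x_j=\begin{cases}\xi&\text{if } i=j,\\0&\text{if } i\neq j,\end{cases}
\qquad\qquad
\eta_i\,w\,\sigma_j=\begin{cases}\eta_1w\,\sigma_1&\text{if } i=j,\\0&\text{if } i\neq j.\end{cases}
\]

For $i=j$, apply Lemma~\ref{swap} to the pair $x_i,x_k$ in the product $\xi$ (when $i<k$), and to the pair $y_1,y_j$ in the product $\eta_1w\,\sigma_1$ (when $j>1$). If $i\neq j$, then $x_j$ is one of the first $k-1$ arguments of $\alpha_i$, so $\alpha_i\wh x_j\in(x_j)^{c+1}=0$. Likewise, $y_i$ is an argument of both $\eta_i$ and $\sigma_j$, so $\eta_iw\,\sigma_j\in(y_i)^{2c}=0$. This proves Claim~1.

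\medskip
Our two parameters are
\[ a=v\sum_{i=1}^{k}\eta_i\alpha_i,\qquad b=v\sum_{i=1}^{k-1}\eta_{i+1}\alpha_i . \]
Define subsets of $\Gamma$ by $E_0=\Gamma$ and
\[ E_j=\{\,m\in\Gamma ~|~ a\,\wh m=b\,\wh{m'}\ \text{ for some } m'\in E_{j-1}\,\}. \]
They are definable over $a,b$. Since $E_1\subseteq E_0$, an induction gives $E_j\subseteq E_{j-1}$ for all $j$.

\medskip
\noindent{\bf Claim 2.} For $1\leqslant j\leqslant k$, we have $x_j\in E_{j-1}$.

\medskip
This is clear for $j=1$. For $j<k$, Claim~1 gives
\[ a\,\wh x_{j+1}=v\,\eta_{j+1}\xi=b\,\wh x_j . \]
Thus $x_j\in E_{j-1}$ implies $x_{j+1}\in E_j$.

\medskip
\noindent{\bf Claim 3.} For $1\leqslant j\leqslant k$, we have $x_j\notin E_j$.

\medskip
For $m\in\Gamma$, put $\varphi_j(m)=v\,\eta_1\alpha_j\wh m\,\sigma_1$, and put $\varphi_0(m)=0$. By Claim~1,
\[ a\,\wh m\,\sigma_j=\varphi_j(m),\qquad b\,\wh m\,\sigma_j=\varphi_{j-1}(m)\qquad(1\leqslant j\leqslant k). \]
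So $a\,\wh m=b\,\wh{m'}$ implies $\varphi_j(m)=\varphi_{j-1}(m')$. By induction, $\varphi_j$ vanishes on $E_j$. On the other hand, $\varphi_j(x_j)=v\,\eta_1\xi\,\sigma_1$, which is the non-zero element (\ref{nonzero}). This proves Claim~3.

\medskip
If $i<j$, then $x_j\in E_{j-1}\subseteq E_i$ while $x_i\notin E_i$. Hence the triples $(a,b,x_j)$, for $1\leqslant j\leqslant k$, lie in different orbits.
\end{proof}

\begin{corollary}\label{core}
Let $(\Gamma,A)$ be a nil $\omega$-categorical action. If the perfect core $\Gamma^{(\infty)}$ acts nilpotently, then so does $\Gamma$. In particular, this applies when $\Gamma$ is soluble.
\end{corollary}

\begin{proof}
Going up the derived series, it is enough to show that $\Gamma$ acts nilpotently if $\Gamma'$ does. Let $A_0=A$, and let $A_{i+1}$ be the subgroup generated by the elements $a\wh y$ with $a\in A_i$ and $y\in\Gamma'$. These subgroups form a finite series of definable $\Gamma$-submodules, and $\Gamma'$ acts trivially on its factors. On each factor the operators $\wh x$ therefore commute. As they are nilpotent, they generate nilpotent ideals. By Proposition~\ref{chain}, $\Gamma$ acts nilpotently on each factor.
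\end{proof}

Recall that the \emph{Fitting subgroup} $F(G)$ of a group $G$ is generated by its nilpotent normal subgroups, and the \emph{soluble radical} $R(G)$ by its soluble normal subgroups. We use Fitting's theorem that a product of two nilpotent normal subgroups is nilpotent.

\begin{theorem}\label{fitting}
Let $G$ be an $\omega$-categorical group. Then $F(G)$ is nilpotent and contains every abelian subnormal subgroup, and $R(G)$ is soluble.
\end{theorem}

\begin{proof}
The subgroup $F=F(G)$ is characteristic, hence definable. For $x\in F$, the normal closure $N_x$ of $x$ in $G$ is nilpotent and definable over $x$. Let $A$ be a factor of the lower central series of $N_x$. Conjugation gives an $\omega$-categorical action $(F,A)$.

Let $y\in F$. Since $N_xN_y$ is nilpotent, $N_y$ acts nilpotently on $A$. Let $\Delta$ be the additive span of the operators $\wh g$ with $g\in N_y$. Then $\Delta$ is nilpotent, and $U\Delta=\Delta U$ because $N_y$ is normal. As $(y)\subseteq U\Delta$, the ideal $(y)$ is nilpotent. By Proposition~\ref{chain}, $F$ acts nilpotently on $A$.

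This holds for each of the finitely many factors of $N_x$, so $x$ lies in a finite term of the upper central series of $F$. That series has finitely many distinct terms by Remark~\ref{uniform}. Hence $F$ is nilpotent.

An element of an abelian subnormal subgroup generates a subnormal subgroup. We show that $x\in F(G)$ whenever $\langle x\rangle$ is subnormal, by induction on its defect $d$ and for all $\omega$-categorical groups at once. The case $d\leqslant1$ is clear. If $d>1$, then $\langle x\rangle$ has defect $d-1$ in its normal closure $N$, which is definable. So $x\in F(N)$. The subgroup $F(N)$ is nilpotent by the first part and is normal in $G$, whence $x\in F(G)$.

Finally, put $F_0=1$ and $F_{i+1}/F_i=F(G/F_i)$. These subgroups are characteristic, so $F_n=F_{n+1}$ for some $n$. By the first part, $F_n$ is soluble. The quotient $G/F_n$ has no non-trivial abelian normal subgroup, and hence no non-trivial soluble one. Thus $R(G)=F_n$.
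\end{proof}

\begin{corollary}\label{growth}
Let $G$ be a locally nilpotent $\omega$-categorical group which is not nilpotent. Then $G/R(G)$ is non-trivial and has no non-trivial abelian subnormal subgroup. Moreover, for every $m\geqslant1$, some $m$-generator subgroup of $G$ has nilpotency class at least $2^{m-1}$.
\end{corollary}

\begin{proof}
If $G$ were soluble, then by Corollary~\ref{core} it would act nilpotently on each factor of its derived series, and it would be nilpotent. So $H=G/R(G)$ is non-trivial. Since $F(H)=1$, Theorem~\ref{fitting} gives the first statement.

Let $c(m)$ be the largest class of an $m$-generator subgroup of $H$. It exists by Fact~\ref{rn}(c), and $c(1)=1$. Choose an $m$-generator subgroup $K$ of class $c(m)$ and an element $x\neq1$ of $\gamma_{c(m)}(K)$. The normal closure of $x$ is not abelian, so $[x,x^g]\neq1$ for some $g\in H$. This commutator lies in $\gamma_{2c(m)}(\langle K,g\rangle)$. Therefore $c(m+1)\geqslant2c(m)$, and $c(m)\geqslant2^{m-1}$ for all $m$. Lifting generators to $G$ completes the proof.
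\end{proof}

\begin{fact}[Vaughan-Lee \cite{vl}]\label{seven}
A finite $m$-generator group of exponent $7$ has nilpotency class at most $51m^8$.
\end{fact}

\begin{corollary}
Every $\omega$-categorical group of exponent $7$ is nilpotent.
\end{corollary}

\begin{proof}
Such a group is a locally finite $7$-group, so it is locally nilpotent. Compare Corollary~\ref{growth} with Fact~\ref{seven} for large $m$.
\end{proof}

\section{Proof of the main result}

We now remove the hypothesis of Proposition~\ref{chain} in the case of Lie rings.

\begin{theorem}\label{main}
Let $L$ be a Lie ring and $A$ be an $L$-module such that the two-sorted structure $(L,A)$ is $\omega$-categorical. If the action is nil, then it is nilpotent. In particular, every $\omega$-categorical Lie ring which is locally nilpotent, or $n$-Engel for some $n$, is nilpotent.
\end{theorem}

The proof is by induction on the degree of a multilinear identity. For $x_1,\ldots,x_n\in L$, put
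\[ s_n(x_1,\ldots,x_n)=\sum_{\pi\in\sym(n)}\wh x_{\pi(1)}\cdots\wh x_{\pi(n)} . \]
By inclusion and exclusion,
\[ s_n(x_1,\ldots,x_n)=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{n-|I|}\Bigl(\sum_{i\in I}\wh x_i\Bigr)^{n}. \]
A nil $\omega$-categorical action satisfies $\wh x^{\,n}=0$ for some $n$ and all $x$, so $s_n$ vanishes identically on it. We call the least $n\geqslant1$ for which $s_n$ vanishes identically the \emph{degree} of the action. The degree does not increase on passing to a subring of $L$, a submodule or a quotient module.

Assume, towards a contradiction, that some nil $\omega$-categorical action of a Lie ring is not nilpotent. Among all such actions, we fix one, $(L,A)$, of least degree $\mu$. An action of degree $1$ is trivial, so $\mu\geqslant2$.

\begin{remark}\label{perfect}
By Corollary~\ref{core}, the action of $L^{(\infty)}$ on $A$ is not nilpotent. It is nil and $\omega$-categorical, and its degree is at most $\mu$. So we may assume that $L$ is perfect, and we do so for the rest of the section.
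\end{remark}

For an $L$-module $B$, a subring $P$ of $L$ and $v\in B$, we write
\[ C_B(P)=\{w\in B ~|~ wP=0\},\qquad C_L(v)=\{x\in L ~|~ vx=0\}. \]

\begin{lemma}\label{normal}
Let $B$ be the quotient of $A$ by a definable submodule, and let $P$ be a definable perfect subring of $L$. Then $C_B(P)$ is an $L$-submodule of $B$.
\end{lemma}

\begin{proof}
Let $w\in C_B(P)$ and consider the definable additive subgroup
\[ wL=\{wu ~|~ u\in L\}. \]
For $u\in L$ and $y\in P$ we have $wuy=w[u,y]+wyu=w[u,y]$. So $wL$ is a $P$-module, and $(P,wL)$ is a nil $\omega$-categorical action.

Let $u\in L$ and $y_1,\ldots,y_{\mu-1}\in P$, and apply $s_\mu(u,y_1,\ldots,y_{\mu-1})$ to $w$. Every term which begins with some $y_i$ kills $w$. What remains is
\[ (wu)\,s_{\mu-1}(y_1,\ldots,y_{\mu-1})=0 . \]
Thus $(P,wL)$ has degree less than $\mu$, and by the choice of $\mu$ it is nilpotent.

Since $P$ is perfect, for every $n$ each element of $P$ acts as a sum of products of $n$ operators from $P$. Hence $P$ kills $wL$, that is, $wL\subseteq C_B(P)$.
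\end{proof}

In the next lemma a finite subring is enclosed in the centralizer of one vector. This gives a bound which does not depend on the size of the subring.

\begin{lemma}\label{envelope}
For every $z\in L$, the ideal $(z)$ of $U$ is nilpotent.
\end{lemma}

\begin{proof}
For $j\geqslant0$, let $A_j$ be the set of elements of $A$ killed by the ideal $(z)^j$. These sets form an ascending chain of submodules invariant under the automorphisms fixing $z$. By Remark~\ref{uniform}, they are definable and $A_n=A_{n+1}$ for some $n$. Put $B=A/A_n$. We have to show that $B=0$.

Observe that $z$ kills no non-zero submodule of $B$. Indeed, if $a+A_n$ lies in a submodule killed by $z$, then the ideal $(z)$ maps $a$ into $A_n$, so $a\in A_{n+1}=A_n$.

The action $(L,B)$ is $\omega$-categorical. For $v\in B$, the number of steps after which the derived series of $C_L(v)$ becomes constant depends only on the orbit of $v$ under $\aut(L,B)$. So there is an integer $r$ such that
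\[ C_L(v)^{(r)}=C_L(v)^{(\infty)}\qquad\text{for all } v\in B . \]
Since $L$ is perfect, $z\in L^{(r)}$. Hence $z\in F^{(r)}$ for some finitely generated subring $F$ of $L$.

Assume that $B\neq0$. By Lemma~\ref{fixed}, there is a non-zero $v\in B$ with $F\leqslant C_L(v)$. The subring $P=C_L(v)^{(r)}$ is definable and perfect, and $z\in F^{(r)}\leqslant P$. By Lemma~\ref{normal}, $C_B(P)$ is an $L$-submodule. It contains $v$ and it is killed by $z$, which contradicts the observation above.
\end{proof}

\begin{remark}
Lemma~\ref{normal} is the step for which we have no analogue in groups. It relies on the facts that $wL$ is an additive group and that $s_\mu$ is linear in $u$. A group law also produces terms of higher degree in $u$, and we do not know how to control them.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{envelope}, the action $(L,A)$ fixed above satisfies the hypothesis of Proposition~\ref{chain}. So it is nilpotent, contrary to its choice. This proves the first statement.

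If $L$ is an $\omega$-categorical Lie ring which is locally nilpotent or $n$-Engel, then its adjoint action on itself is nil and $\omega$-categorical. By the first statement this action is nilpotent, which means that $L$ is nilpotent.
\end{proof}

\end{document}
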